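\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\Wcal}{\mathcal{W}}
\newcommand{\Xfrak}{\mathfrak{X}}
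\newcommand{\Mfrak}{\mathfrak{M}}
\newcommand{\Dd}{\mathbf{D}^{\dagger}}
\newcommand{\an}{\mathrm{an}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{A big Picard theorem for $(\varphi,\Gamma)$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study rigid analytic families of $(\varphi,\Gamma)$-modules over the Robba ring, of any rank and for any $p$-adic field, on the complement of a Zariski closed subset of a quasi-compact rigid space.
We prove that the Sen weights of such a family are bounded, and that the Galois representations occurring in its fibers have uniformly bounded ramification modulo $p$.
In particular, the Sen polynomial is constant along every analytic map from a connected algebraic variety to the analytic Emerton-Gee stack.
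For families which are algebraic in the sense of Mikami, we show that the Jordan-H\"older factors are constant up to unramified twists after inverting $t$.
An entire curve of Galois representations shows that this fails for analytic families, and that finite projectivity over algebraic-affinoid algebras is not local on the Fargues-Fontaine curve.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}
\subsection{Background}
Fix a finite extension $K/\Qp$, and let $\Xfrak_{n,K}$ be the rigid analytic stack of $(\varphi,\Gamma_K)$-modules of rank $n$ over the Robba ring.
Emerton-Gee-Hellmann \cite{EGH25} conjecture that locally analytic representations of $GL_n(K)$ give rise to sheaves on $\Xfrak_{n,K}$.
Their functor is not expected to be fully faithful, because some directions in $\Xfrak_{n,K}$ are analytic while the representation theory asks for algebraic ones.
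For $n=1$, the stack is a gerbe over $\Wcal\times\Gm^{\an}$, where $\Wcal$ is the space of characters of $\Ocal_K^{\times}$.
Rodrigues Jacinto-Rodr\'{\i}guez Camargo \cite{RJRC25} obtained an equivalence of categories by making $\Gm$ algebraic and leaving $\Wcal$ analytic.
Mikami \cite{Mik24} interpreted this modification through $(\varphi,\Gamma_K)$-modules over \emph{algebraic-affinoid algebras}, that is, finitely generated algebras over affinoid algebras.
His classification in rank $1$, completed in \cite{Mik26a}, is guided by the principle that $\varphi$ may vary algebraically but $\Gamma_K$ may not.

In higher rank, the local geometry of $\Xfrak_{n,K}$ is now understood: it is a normal Artin stack and a local complete intersection \cite{Mik26b}.
Its connected components and its global functions are also known \cite{LSW26,Mik26b}.
However, it has no explicit presentation from which one could read off the algebraic directions.

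\begin{question}\label{q}
What can vary in a family of $(\varphi,\Gamma_K)$-modules parametrized by an algebraic variety $S$?
\end{question}

The question has two versions.
One can use the \emph{algebraic} families of \cite{Mik24}.
One can also allow all \emph{analytic} morphisms $S^{\an}\to\Xfrak_{n,K}$, with no condition at infinity.
An answer to the second version is a property of $\Xfrak_{n,K}$ itself, and constrains every possible modification of it.
For families of Galois representations the answer is easy, since traces are bounded functions.
A family of $(\varphi,\Gamma_K)$-modules has no such traces, even if all its fibers are \'etale.
Indeed, we will construct a family over $\mathbb{A}^{1,\an}$ with \'etale fibers which joins an unramified representation to irreducible ones.
In this paper, we address both versions of Question \ref{q} for all $n$ and $K$.

\subsection{Statements of the main results}

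\subsubsection*{Analytic families}
Our main result is the following.

\begin{theorem}[Theorem \ref{thm:picard}]\label{thm:A}
Let $\overline S$ be a quasi-compact rigid space over $\Qp$, let $Z\subset\overline S$ be a Zariski closed subset, and let $D$ be a family of $(\varphi,\Gamma_K)$-modules over $S=\overline S\setminus Z$.
\begin{enumerate}
\item The Sen weights of the fibers of $D$ are bounded.
If $\overline S$ is normal and $Z$ is nowhere dense, then the Sen polynomial of $D$ extends to $\overline S$.
\item There is a real number $\nu$ such that the ramification group $G_K^{\nu}$ acts trivially on $\Lambda/p\Lambda$ for every stable lattice $\Lambda$ in every representation whose $(\varphi,\Gamma_K)$-module is an unramified twist of a subquotient of a fiber of $D$.
\end{enumerate}
\end{theorem}

The coefficient fields in (2) have unbounded degree, so the groups $\Lambda/p\Lambda$ have unbounded order.
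Both assertions fail for the universal character over $\Wcal$.

\begin{corollary}[Corollary \ref{cor:liouville}]\label{cor:B}
In every analytic family of $(\varphi,\Gamma_K)$-modules over a geometrically connected algebraic variety, the Sen polynomial is constant.
\end{corollary}

Thus the Sen weights cannot be made algebraic by any modification of $\Xfrak_{n,K}$.
As an application, we recover the locally analytic Bernstein center of $GL_n(K)$, and not only its completion, from the analytic stack (Corollary \ref{cor:center}).

\begin{remark}
The closest earlier result is \cite[Section 1]{Mik26a}, where the coefficients of the Sen polynomial of an \emph{algebraic} family are shown to be bounded.
Corollary \ref{cor:B} is a counterpart for arithmetic families of Shimizu's theorem on geometric families \cite{Shi18}.
Extension problems over punctured discs are also treated in \cite{DL16}, where the Galois representation is given on the whole disc, and in \cite{OSZ24}, for maps to Shimura varieties.
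In our setting the family itself need not extend, as the universal unramified character shows.
We do not construct the functor of Emerton-Gee-Hellmann in any new case.
\end{remark}

\subsubsection*{The radius of a $(\varphi,\Gamma)$-module}
Let us explain the proof of Theorem \ref{thm:A}.
By induction from $K$ to $\Qp$, we may assume $K=\Qp$.
We attach to $D$ a number $\rho(D)\in(0,1]$, which measures at the same time how far $D$ overconverges and how close to the identity $\Gamma$ acts (Definition \ref{def:radius}).
It has the following two properties.

\begin{theorem}[Corollary \ref{cor:concave}]
Let $D$ be a family over a relative annulus with coordinate $z$, and let $D_u$ be its restriction to the circle $v(z)=u$.
Then $u\mapsto\rho(D_u)$ is concave.
\end{theorem}

\begin{theorem}[Proposition \ref{prop:sen}, Theorem \ref{thm:ram}]\label{thm:D}
Let $D$ be a $(\varphi,\Gamma)$-module of rank $n$ with coefficients in a finite extension $E/\Qp$.
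Its Sen weights have absolute value at most $p^3/\rho(D)$.
If $D$ is attached to a Galois lattice $\Lambda$, then $G_{\Qp}^{\nu}$ acts trivially on $\Lambda/p\Lambda$ for
$$\nu\geq\log_p(1/\rho(D))+c(n,p),$$
where the constant $c(n,p)$ is independent of $E$ and $\Lambda$.
\end{theorem}

A positive concave function on a half-line cannot decrease.
Hence $\rho$ is bounded below near a puncture, and Theorem \ref{thm:A} follows.

\begin{remark}
The ramification bound goes in the direction opposite to the overconvergence theorems of \cite{CC98,BC08,Gao19}, which produce a radius from a representation.
For $p$-adic differential equations, a bound of a similar kind is \cite[Proposition 6.4.1]{Ked05}.
The last step of our proof follows Fontaine's method \cite{Fon85}, as used in \cite{CL11,Cou24}.
\end{remark}

\subsubsection*{Algebraic families}
Algebraic families satisfy a much stronger constraint, which extends Mikami's principle to every rank.

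\begin{theorem}[Theorem \ref{thm:alg}]\label{thm:E}
In an algebraic family of $(\varphi,\Gamma_K)$-modules over a geometrically connected affine variety, the Jordan-H\"older factors of any two fibers agree after inverting $t$, up to unramified twists.
\end{theorem}

The family over $\mathbb{A}^{1,\an}$ mentioned above violates this conclusion, although it is algebraic locally on the Fargues-Fontaine curve.
This gives a negative answer to the descent question raised in \cite[Section 3.1]{Mik24} (Corollary \ref{cor:descent}).

\subsection{Outline of the paper}
Section 1 introduces the radius.
Section 2 proves its concavity and bounds the Sen weights.
Section 3 contains the ramification bound.
We treat analytic families in Section 4 and algebraic families in Section 5.
The entire curve is constructed in the Appendix.

\subsection{Convention}
\begin{itemize}
\item Radii and endpoints of intervals are rational. Points of rigid spaces are classical points.
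\item We freely replace the coefficient field of a fiber by a finite extension.
Subquotients are formed using saturated submodules.
An \emph{unramified twist} multiplies $\varphi$ by a nonzero scalar.
\item Ramification groups carry Serre's upper numbering.
\end{itemize}

\subsection{Notation}
We normalize $v(p)=1$ and $|\cdot|=p^{-v(\cdot)}$.
We write $\Gamma=\Gamma_{\Qp}$, with cyclotomic character $\chi$, and we fix $\gamma\in\Gamma$ with $\chi(\gamma)=1+p^2$.
Let $A$ be an affinoid $\Qp$-algebra with a Banach algebra norm, and let $I\subset(0,1)$ be an interval.
Let $B_A^I$ be the ring of functions on the relative annulus $v(T)\in I$ over $\Sp A$.
We put $v_s(\sum a_iT^i)=\inf_i(v(a_i)+is)$ and $|\cdot|_s=p^{-v_s}$.
As usual, $\varphi(T)=(1+T)^p-1$, $g(T)=(1+T)^{\chi(g)}-1$ and $t=\log(1+T)$.
The zeros of the polynomial $q_m=\varphi^m(T)/\varphi^{m-1}(T)$ have valuation $r_m=1/(p^{m-1}(p-1))$.

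Via $\varphi$, the ring $B_A^{I/p}$ is free over $B_A^I$ with basis $(1+T)^i$, $0\leq i<p$, and $v_{s/p}(\varphi f)=v_s(f)$.
The group $\Gamma$ preserves $v_s$.
If $N>1$ is a power of $p$ and $\chi(g)\equiv1\bmod N$, then $g(T)/T-1\in(p,T^{N-1})\Zp[[T]]$.
Therefore
\begin{equation}\label{eq:gamma}
v_s((g-1)f)\geq v_s(f)+\min\{1,(N-1)s\}.
\end{equation}

\section{The radius of a $(\varphi,\Gamma)$-module}
In this section, we define $\rho(D)$ and record its formal properties.
Until the end of Section 3, we assume $K=\Qp$.

A \emph{$(\varphi,\Gamma)$-module over $A$ defined over $(0,r]$} is a vector bundle $D=\{D^I\}_{I\subset(0,r]}$ on the relative annulus, with a continuous semilinear action of $\Gamma$ and an equivariant isomorphism $\varphi^*D\cong D|_{(0,r/p]}$.
A $(\varphi,\Gamma)$-module over $A$ is the germ of such an object as $r\to0$.
These are the usual $(\varphi,\Gamma)$-modules over the relative Robba ring \cite[Proposition 2.2.7]{KPX14}.
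We say that $D$ \emph{extends to $(0,r]$} if it is the germ of an object defined over $(0,r]$.

A morphism of vector bundles on a relative annulus which vanishes over a subinterval is zero, because restriction does not change Laurent coefficients.
We refer to this as the \emph{identity principle}.
The next construction turns the extension of $D$ into the extension of a section of a fixed bundle.

\begin{construction}\label{con:pi}
Let $D$ be defined over $(0,\varepsilon]$, and choose $k$ with $p^{-k}\leq\varepsilon$.
For $I\subset(0,1)$, let $\Fcal^I$ be $D^{I/p^k}$, regarded as a $B_A^I$-module via $\varphi^k$.
Then $\Fcal$ is a $\Gamma$-equivariant vector bundle over the whole interval $(0,1)$.
For $I\subset(0,\varepsilon]$, we have
$$\Fcal^I=\bigoplus_{0\leq i<p^k}(1+T)^i\varphi^k(D^I).$$
Let $\pi$ be the projection to the summand $i=0$.
It is an endomorphism of $\Fcal$ over $(0,\varepsilon]$ which commutes with $\Gamma$, and $\varphi^k$ identifies $D$ with its image.
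\end{construction}

\begin{lemma}\label{lem:extend}
Let $\varepsilon\leq r<1$.
An extension of $D$ to $(0,r]$ is unique.
It exists if and only if $\pi$ extends to an endomorphism of $\Fcal$ over $(0,r]$, and then it is the image of $\pi$.
\end{lemma}
\begin{proof}
Two extensions agree over some $(0,\varepsilon']$.
Apply Construction \ref{con:pi} with $\varepsilon'$ in place of $\varepsilon$.
Each of the two is the image of an extension of the resulting projector, so they agree by the identity principle.
In particular, any extension restricts to the given object over $(0,\varepsilon]$, and so provides an extension of $\pi$.

Conversely, assume that $\pi$ extends.
By the identity principle, $\pi$ is an idempotent commuting with $\Gamma$, and its image $D'$ is preserved by the semilinear maps $\varphi\colon\Fcal^I\to\Fcal^{I/p}$.
For $I\subset(0,r]$, the multiplication map
$$B_A^{I/p^k}\otimes_{B_A^I,\varphi^k}D'^I\to D^{I/p^k}$$
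has the inverse $x\mapsto\sum_{0\leq i<p^k}(1+T)^i\otimes\pi((1+T)^{-i}x)$, again by the identity principle.
Hence the pullback of $\varphi^*D'\to D'$ along the faithfully flat map $\varphi^k$ is the isomorphism $\varphi^*D\to D$.
So $D'$ is an extension of $D$.
\end{proof}

\begin{definition}\label{def:radius}
If $D$ extends to $(0,r]$, we write the spectral radius of $\gamma-1$ on the Banach space $D^{[r,r]}$ as
$$\lim_{j\to\infty}\|(\gamma-1)^j\|^{1/j}=p^{-\lambda_D(r)}.$$
The \emph{radius} of $D$ is
$$\rho(D)=\sup_r\min\{r,\lambda_D(r)\},$$
where $r<1$ runs over the radii such that $D$ extends to $(0,r]$.
\end{definition}

\begin{lemma}\label{lem:formal}
\begin{enumerate}
\item We have $\lambda_D(r)>0$, and hence $\rho(D)>0$.
\item For a morphism $A\to A'$, we have $\rho(D_{A'})\geq\rho(D)$.
\item If $A$ is a field and $D'$ is an unramified twist of a subquotient of $D$, then $\rho(D')\geq\rho(D)$.
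\end{enumerate}
\end{lemma}
\begin{proof}
As $m\to\infty$, the operators $\gamma^{p^m}-1$ tend to zero in operator norm on $B_A^{[r,r]}$, and pointwise on a finite set of generators of $D^{[r,r]}$.
Thus they tend to zero in operator norm on $D^{[r,r]}$.
In particular, we may choose the norm to be $\gamma$-invariant.
Since $(\gamma-1)^{p^m}\equiv\gamma^{p^m}-1\bmod p\mathbb{Z}[\gamma]$, we get (1).

The base change of an extension is an extension.
Under $-\widehat\otimes_AA'$, the norms of $A$-linear operators grow at most by a fixed factor.
This proves (2).

For (3), twisting changes nothing.
An exact sequence $0\to D_1\to D\to D_2\to0$ is defined over some $(0,\varepsilon]$, and gives an exact sequence $0\to\Fcal_1\to\Fcal\to\Fcal_2\to0$ over $(0,1)$.
If $\pi$ extends to $(0,r]$ on $\Fcal$, then it preserves $\Fcal_1$ by the identity principle.
By Lemma \ref{lem:extend}, the original exact sequence extends to $(0,r]$.
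Hence $\lambda_{D_i}(r)\geq\lambda_D(r)$.
\end{proof}

\section{Concavity of the radius}
In this section, we prove an analog of Hadamard's three circles theorem for $\rho$.
Let $R\neq0$ be an affinoid $\Qp$-algebra and let $J=[u_0,u_1]$.
Let $A_J$ be the ring of functions on the relative annulus $v(z)\in J$ over $\Sp R$, and put $A_u=A_{[u,u]}$.
For a $(\varphi,\Gamma)$-module $D$ over $A_J$, let $D_u$ be its base change to $A_u$.

\begin{theorem}\label{thm:three}
Assume that $D_{u_i}$ extends to $(0,s_i]$ for $i=0,1$.
Let $\theta\in[0,1]$ be rational, and put $(u,s)=(1-\theta)(u_0,s_0)+\theta(u_1,s_1)$.
Then $D_u$ extends to $(0,s]$, and
$$\lambda_{D_u}(s)\geq(1-\theta)\lambda_{D_{u_0}}(s_0)+\theta\lambda_{D_{u_1}}(s_1).$$
\end{theorem}
\begin{proof}
For a formal series $f=\sum_{i,j\in\mathbb{Z}}a_{ij}z^iT^j$ with coefficients in $R$, put
$$v_{x,y}(f)=\inf_{i,j}(v(a_{ij})+ix+jy).$$
We say that $f$ converges at $(x,y)$ if the terms in this infimum tend to $\infty$.
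The set of such points is convex, and $v_{x,y}(f)$ is concave on it.
The ring $B_{A_x}^{[y,y']}$ consists of the series converging at $(x,y)$ and $(x,y')$.

Choose $\varepsilon\leq\min\{s_0,s_1\}$ such that $D$ is defined over $(0,\varepsilon]$, and form $\Fcal$ and $\pi$ over $A_J$.
Their formation commutes with base change.
Put $I=[\varepsilon,\max\{s_0,s_1\}]$, and choose linear maps
$$\Fcal^I\xrightarrow{\ \iota\ }(B_{A_J}^I)^d\xrightarrow{\ \pr\ }\Fcal^I$$
whose composite is the identity.
The matrix $\Pi=\iota\circ\pi\circ\pr$ has entries in $B_{A_J}^{[\varepsilon,\varepsilon]}$.
By Lemma \ref{lem:extend}, these series converge at $(u_0,s_0)$ and at $(u_1,s_1)$.
Hence they converge at $(u,s)$.
They also converge at $(u,\varepsilon)$.
Thus $\pr\circ\Pi\circ\iota$ extends $\pi$ over $B_{A_u}^{[\varepsilon,s]}$, and $D_u$ extends to $(0,s]$ by Lemma \ref{lem:extend}.

Let $(x,y)$ be one of the three points $(u_0,s_0)$, $(u_1,s_1)$, $(u,s)$.
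Consider the continuous $A_x$-linear operator
$$P_j=\iota\circ(\gamma-1)^j\circ\pi\circ\pr$$
on $(B_{A_x}^{[y,y]})^d$.
Its norm agrees with the norm of $(\gamma-1)^j$ on $D_x^{[y,y]}$ up to a factor bounded independently of $j$.
If $e_1,\dots,e_d$ is the standard basis, then
$$-\log_p\|P_j\|=\inf_{a\in\mathbb{Z},\,1\leq b\leq d}\bigl(v_{x,y}(P_j(T^ae_b))-ay\bigr).$$
The vector $P_j(T^ae_b)$ is defined over $B_{A_x}^{[\varepsilon,y]}$, and its restriction to $[\varepsilon,\varepsilon]$ comes from $B_{A_J}^{[\varepsilon,\varepsilon]}$.
So it is given by the same formal series at all three points.
The right-hand side is therefore the infimum of one family of affine functions of $(x,y)$.
We conclude by dividing by $j$ and letting $j\to\infty$.
\end{proof}

\begin{corollary}\label{cor:concave}
\begin{enumerate}
\item The function $u\mapsto\rho(D_u)$ is concave on $J\cap\mathbb{Q}$.
\item If $D$ is a family over the relative punctured disc $0\leq v(z)<\infty$ over $\Sp R$, then $\rho(D_u)\geq\rho(D_0)$ for all $u\geq0$.
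\item If a $(\varphi,\Gamma)$-module $D$ over $R$ extends to $(0,r]$, then $\lambda_D(s)\geq(s/r)\lambda_D(r)$ for $0<s\leq r$.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) follows from Theorem \ref{thm:three} by taking the supremum over $s_0$ and $s_1$.
In (2), it gives $\rho(D_u)\geq(1-u/u_1)\rho(D_0)$ for every $u_1>u$, since $\rho(D_{u_1})>0$.
Now let $u_1\to\infty$.
For (3), the proof of Theorem \ref{thm:three} without the variable $z$ shows that $\lambda_D$ is concave on $(0,r]$.
It is positive by Lemma \ref{lem:formal}, and the inequality follows.
\end{proof}

\begin{proposition}\label{prop:sen}
Let $D$ be a $(\varphi,\Gamma)$-module over a finite extension $E/\Qp$.
Every Sen weight $\kappa$ of $D$ satisfies $|\kappa|\leq p^3/\rho(D)$.
\end{proposition}
\begin{proof}
Assume that $D$ extends to $(0,r]$, and choose $m\geq1$ with $r/p<r_m\leq r$.
Put $\lambda=\lambda_D(r_m)$, so that $\lambda\geq\lambda_D(r)/p$ by Corollary \ref{cor:concave} (3).
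The Sen weights are the eigenvalues of $\log\gamma/\log\chi(\gamma)$ on $D^{[r_m,r_m]}/q_m$.
Indeed, this is their definition for large $m$, and $\varphi$ shows that the eigenvalues do not depend on $m$.
Every eigenvalue $\alpha$ of $\gamma$ on this quotient satisfies $v(\alpha-1)\geq\lambda$.
Hence
$$|\log\alpha|\leq\max_{j\geq1}jp^{-j\lambda}\leq1/\lambda.$$
Since $|\log\chi(\gamma)|=p^{-2}$, we obtain $|\kappa|\leq p^3/\lambda_D(r)$ for every such $r$.
\end{proof}

\section{The radius and ramification}
In this section, we prove the following theorem.

\begin{theorem}\label{thm:ram}
There is a constant $c(n,p)$ with the following property.
Let $E/\Qp$ be finite, let $\Lambda$ be a free $\Ocal_E$-module of rank $n$ with a continuous action of $G_{\Qp}$, and let $D$ be the $(\varphi,\Gamma)$-module of $\Lambda[1/p]$.
Then $G_{\Qp}^{\nu}$ acts trivially on $\Lambda/p\Lambda$ for $\nu\geq\log_p(1/\rho(D))+c(n,p)$.
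\end{theorem}

The difficulty is that $\rho(D)$ is a spectral quantity, while we need estimates for operator norms which are uniform in $E$ and $\Lambda$.
Throughout the section, we fix $r$ such that $D$ extends to $(0,r]$ and
$$\rho:=\min\{r,\lambda_D(r)\}\geq\rho(D)/2.$$

\subsection{Invariant norms}
Let $\Ocal^{\dagger}$ be the ring of series in the Robba ring whose coefficients lie in $\Ocal_E$.
By \cite{CC98}, $D$ has a basis $e$ whose $\Ocal^{\dagger}$-span $\Dd$ has the following properties.
The matrices of $\varphi$ and $\gamma$ lie in $GL_n(\Ocal^{\dagger})$, and $\overline D=\Dd/p$ is Fontaine's $(\varphi,\Gamma)$-module of $\Lambda/p\Lambda$.
We extend $v_s$, and the $T$-adic order $\ord$ on $\Ocal^{\dagger}/p=(\Ocal_E/p)((T))$, to vectors by using the basis $e$.
If $f\in\Ocal^{\dagger}$ converges on $(0,s]$, then one checks term by term that
\begin{equation}\label{eq:int}
v_{\theta s}(f)\geq\theta v_s(f)\quad(0<\theta\leq1),\qquad s\cdot\ord(\overline f)\geq v_s(f)-1.
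\end{equation}

For $s\leq r$, let $\Hcal_s$ be the completion of the fraction field of $B_E^{[s,s]}$ for $v_s$, and put $M_s=\Hcal_s\otimes D^{[s,s]}$.
For $x\in M_s$ and $y\in\overline D$, we define
$$w_s(x)=\lim_{k\to\infty}v_{s/p^k}(\varphi^kx),\qquad\|x\|_s=p^{-w_s(x)},\qquad\overline w(y)=\lim_{k\to\infty}p^{-k}\ord(\varphi^ky).$$

\begin{lemma}\label{lem:norm}
These limits exist and have the following properties.
\begin{enumerate}
\item The function $\|\cdot\|_s$ is a $\gamma$-invariant norm on the $\Hcal_s$-vector space $M_s$.
It defines the topology of $D^{[s,s]}$, and $\|\varphi x\|_{s/p}=\|x\|_s$.
\item The set $\Mfrak=\{y\mid\overline w(y)\geq0\}$ is a $\varphi$-stable $\Fp[[T]]$-lattice in $\overline D$, and $\overline w(Ty)=\overline w(y)+1$.
\item If $x\in\Dd$ extends to a section of $D$ over $(0,s]$, then
$$w_{s/p}(x)\geq w_s(x)/p,\qquad s\cdot\overline w(\overline x)\geq w_s(x)-1.$$
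\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{eq:int}, there is $c_0$ such that the matrices of $\varphi$ and $\gamma$ and their inverses have $v_{s'}\geq-c_0s'$ for all small $s'$.
Thus, for large $k$, consecutive terms in the definition of $w_s(x)$ differ by at most $c_0s/p^k$.
So do the $k$-th terms for $x$ and for $\gamma x$.
This gives (1), since all norms on $M_s$ are equivalent.
The function $\ord(\varphi y)-p\ord(y)$ is bounded on nonzero $y$.
Hence $\overline w$ exists and $\overline w-\ord$ is bounded, which gives (2).
For (3), apply \eqref{eq:int} to the coordinates of $\varphi^kx$ at the radius $s/p^k$, and let $k\to\infty$.
\end{proof}

\subsection{Uniform estimates for $\Gamma$ and $\psi$}
The next lemma replaces the Cayley-Hamilton theorem for semilinear operators.
Its proof adapts the companion matrix argument of Christol-Dwork (see \cite[Theorem 6.5.3]{Ked10}).

\begin{lemma}\label{lem:CH}
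Let $0<c<1$.
Let $\Hcal$ be a complete non-archimedean field with an automorphism $\sigma$ such that $|\sigma f-f|\leq c|f|$ for all $f$.
Let $M$ be a normed $\Hcal$-vector space of dimension $n$ with a semilinear isometry $\sigma$, and put $\delta=\sigma-1$.
Assume that $M$ is spanned by vectors $y$ with $\limsup_j\|\delta^jy\|^{1/j}\leq c$.
Then $\|\delta^jx\|\leq c^{j-n+1}\|x\|$ for all $x\in M$ and $j\geq0$.
\end{lemma}
\begin{proof}
From $\delta(fy)=\delta(f)y+\sigma(f)\delta(y)$, we get
\begin{equation}\label{eq:leibniz}
\delta^j(fy)=\sum_{i=0}^j\binom ji\sigma^i\delta^{j-i}(f)\,\delta^i(y).
\end{equation}
Hence the operator norms satisfy $\limsup_j\|\delta^j\|^{1/j}\leq c$.

Let $x\neq0$, and let $\delta^dx=\sum_{i<d}a_i\delta^ix$ be the first linear relation among the $\delta^ix$.
Then $d\leq n$, and the span $M'$ of $x,\dots,\delta^{d-1}x$ is stable under $\delta$.
For $\mu>0$, define a norm on $M'$ by $\|\sum_{i<d}f_i\delta^ix\|_{(\mu)}=\max_i|f_i|\mu^i$.

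Suppose that $\mu=\max_i|a_i|^{1/(d-i)}$ is larger than $c$.
Let $C$ be the $\Hcal$-linear endomorphism of $M'$ which agrees with $\delta$ on the basis $x,\dots,\delta^{d-1}x$.
It has norm at most $\mu$ for $\|\cdot\|_{(\mu)}$.
By the Newton polygon, it has an eigenvalue of absolute value $\mu$.
So $\|C^j\|_{(\mu)}=\mu^j$.
On the other hand, $(\delta-C)(f\delta^ix)=\delta(f)(\delta^ix+\delta^{i+1}x)$, whence $\|\delta-C\|_{(\mu)}\leq c\max\{1,\mu\}<\mu$.
It follows that $\|\delta^j\|_{(\mu)}=\mu^j$ for all $j$, which is a contradiction.

Therefore $|a_i|\leq c^{d-i}$, and $\|\delta\|_{(c)}\leq c$.
Consequently $\delta^jx=\sum_{i<d}f_i\delta^ix$ with $|f_i|\leq c^{j-i}\leq c^{j-n+1}$.
Since $\sigma$ is an isometry, we have $\|\delta^ix\|\leq\|x\|$, and the lemma follows.
\end{proof}

Let $N$ be the smallest power of $p$ with $N\geq p^2n/\rho$.
We put
$$\sigma=\gamma^{N/p^2},\qquad\delta=\sigma-1,\qquad\eta=p^{-1/(4p^2)}.$$
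Then $\chi(\sigma)=1+Na$ for an integer $a$ prime to $p$.
Since $Nr>1$, there is $k\geq1$ such that $s=r/p^k$ satisfies
$$1/p<Ns\leq1.$$
We fix this $s$ and put $c=p^{-(N-1)s}$.
Note that $p^{-1}\leq c\leq\eta$.

\begin{lemma}\label{lem:good}
There is a norm $\|\cdot\|'$ on $D^{[s,s]}$ such that, for $f\in B_E^{[s,s]}$,
$$\|x\|_s\leq\|x\|'\leq p^n\|x\|_s,\qquad\|\delta x\|'\leq c\|x\|',\qquad\|fx\|'\leq|f|_s\|x\|'.$$
Moreover, $\|\sigma^{p^j}-1\|_s\leq p^n\eta^{j+1}$ on $D^{[s,s]}$ for all $j\geq0$.
\end{lemma}
\begin{proof}
We apply Lemma \ref{lem:CH} twice.
Both times, the condition on the field follows from \eqref{eq:gamma}.
First, we use $\gamma$, the space $M_r$ and the constant $p^{-\rho}$, with spanning vectors taken from $D^{[r,r]}$.
This gives
$$\|(\gamma-1)^{N/p^2}\|_r\leq p^{-\rho(n/\rho-n+1)}\leq p^{-1}.$$
As $\delta\equiv(\gamma-1)^{N/p^2}\bmod p\mathbb{Z}[\gamma]$, we get $\|\delta\|_r\leq p^{-1}$.
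Next, we use $\sigma$, the space $M_s$ and the constant $c$.
The vectors $\varphi^ky$ with $y\in M_r$ span $M_s$, and $\|\delta^j\varphi^ky\|_s\leq p^{-j}\|y\|_r$.
Hence $\|\delta^j\|_s\leq c^{j-n+1}\leq p^nc^j$.
Now $\|x\|'=\sup_{j\geq0}c^{-j}\|\delta^jx\|_s$ has the required properties, the last one by \eqref{eq:leibniz}.

For any operator $U$ with $\|U-1\|'\leq\eta$, the binomial formula and induction give
\begin{equation}\label{eq:power}
\|U^{p^j}-1\|'\leq\eta^{j+1}.
\end{equation}
The final assertion is the case $U=\sigma$.
\end{proof}

For $I\subset(0,r]$, each $x\in D^{I/p}$ is uniquely a sum $\sum_{i=0}^{p-1}(1+T)^i\varphi(x_i)$ with $x_i\in D^I$.
As usual, we put $\psi(x)=x_0$.
The operator $\psi$ preserves $\Dd$.

\begin{proposition}\label{prop:psi}
There is an integer $b=b(n,p)\geq1$ such that $w_s(\psi x)\geq w_{s/p}(x)-b$ for all $x\in D^{[s/p,s/p]}$.
\end{proposition}
\begin{proof}
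We approximate the projector $\varphi\psi$ by an operator built from $\sigma$.
Put $X=(1+T)^{Na/p}$.
The monomial of degree $N/p$ strictly dominates $X-1$ for $v_s$.
So $X-1$ is a unit of $B_E^{[s,s]}$, and $v_s(X-1)=Ns/p\in(p^{-2},p^{-1}]$.
The operator $Q=\varphi(X-1)^{-1}\delta$ on $D^{[s/p,s/p]}$ satisfies $\|Q\|_{s/p}\leq p$.
Since $\sigma((1+T)^i\varphi(y))=(1+T)^i\varphi(X^i\sigma y)$, we have
$$Q((1+T)^i\varphi(y))=(1+T)^i\varphi(Q_iy),\qquad Q_i=\frac{X^i-1}{X-1}+\frac{X^i}{X-1}\,\delta.$$
As $N\geq p^2$, we have $(N-1-N/p)s\geq Ns/4>1/(4p)$.
Therefore Lemma \ref{lem:good} gives
$$\|Q_i-i\|'\leq\max\{|X-1|_s,\ c/|X-1|_s\}\leq\eta.$$
In particular, $\|Q_0\|'\leq\eta$, and $\|Q_i^{p-1}-1\|'\leq\eta$ for $0<i<p$.
Choose $l=l(n,p)$ with $p^n\eta^{l+1}<1$, and put $b=(p-1)p^l$.
By \eqref{eq:power}, we obtain $\|Q_0^b\|_s<1$, and $\|Q_i^b-1\|_s<1$ for $0<i<p$.

Let $x=\sum(1+T)^i\varphi(x_i)$ be nonzero.
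We show $\max_i\|x_i\|_s\leq p^b\|x\|_{s/p}$.
Multiplying $x$ by a power of $1+T$ permutes the numbers $\|x_i\|_s$ cyclically, so we may assume that the maximum is attained at $i=0$.
Then $(1-Q^b)x-\varphi(x_0)$ has norm less than $\|x_0\|_s$.
Hence
$$\|x_0\|_s=\|(1-Q^b)x\|_{s/p}\leq p^b\|x\|_{s/p}.\qedhere$$
\end{proof}

\subsection{Reduction modulo $p$}
We now bound the height of $\Mfrak$.
The use of $\psi$ is modeled on Colmez's theory of $\psi$-stable lattices \cite{Col10}.

\begin{proposition}\label{prop:height}
Put $h=p^2(3b+1)N$.
\begin{enumerate}
\item We have $T^h\Mfrak\subset\Fp[[T]]\cdot\varphi(\Mfrak)$.
\item There is $j_0=j_0(n,p)$ such that $(g-1)\Mfrak\subset T^{h+1}\Mfrak$ whenever $\chi(g)\equiv1\bmod p^{j_0}N$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\Mcal$ be the set of $x\in\Dd$ which extend to sections over $(0,s]$.
It is stable under $\psi$.
By Lemma \ref{lem:norm} (3) and Proposition \ref{prop:psi},
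$$w_s(\psi x)\geq w_s(x)/p-b\qquad(x\in\Mcal).$$
Hence $\Ncal=\{x\in\Mcal\mid w_s(x)\geq-3b\}$ is stable under $\psi$.
Moreover, every subset of $\Mcal$ which is bounded for $\|\cdot\|_s$ is mapped into $\Ncal$ by a power of $\psi$.
Let $\overline\Ncal$ be the image of $\Ncal$ in $\overline D$.
We claim that
\begin{equation}\label{eq:sandwich}
\Mfrak\subset\overline\Ncal\subset T^{-h/p}\Mfrak.
\end{equation}
The second inclusion follows from Lemma \ref{lem:norm} (3), since $(3b+1)/s\leq h/p$.
For the first, lift a basis of $\Mfrak$ to $\Dd$, and let $L$ be the $\Zp[[T]]$-span of the lifts.
For some $i$, the set $L$ consists of sections over $(0,s/p^i]$ and is bounded in $D^{[s/p^i,s/p^i]}$.
Then $\psi^i(L)$ is a bounded subset of $\Mcal$, so $\psi^{i'}(L)\subset\Ncal$ for some $i'$.
Thus $\Mfrak=\psi^{i'}\varphi^{i'}(\Mfrak)\subset\psi^{i'}(\Mfrak)\subset\overline\Ncal$.

By \eqref{eq:sandwich}, we have $\psi(\Mfrak)\subset T^{-h/p}\Mfrak$.
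Part (1) now follows from the formula $y=\sum_{i=0}^{p-1}(1+T)^i\varphi\psi((1+T)^{-i}y)$.

For $x\in\Ncal$, Lemmas \ref{lem:norm} (3) and \ref{lem:good} give
$$s\cdot\overline w\bigl((\sigma^{p^j}-1)\overline x\bigr)\geq\frac{j+1}{4p^2}-n-3b-1.$$
Since $s(h+1)\leq p^2(3b+1)+1$, the right-hand side exceeds $s(h+1)$ for some $j=j_0(n,p)$.
By \eqref{eq:sandwich}, the inclusion in (2) holds for $g=\sigma^{p^{j_0}}$, and hence for all its positive powers.
These are dense in $\chi^{-1}(1+p^{j_0}N\Zp)$, which proves (2).
\end{proof}

We use Fontaine's criterion \cite[Proposition 1.5]{Fon85} in the following form.
Let $L/F$ be a finite Galois extension of $p$-adic fields, let $\varpi$ be a uniformizer of $F$, and let $j\geq1$.
Assume that $L$ embeds into every algebraic extension $F'/F$ for which there is an $\Ocal_F$-algebra map $\Ocal_L\to\Ocal_{F'}/\varpi^j$.
Then $G_F^{\nu}$ acts trivially on $L$ for $\nu>j$.

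\begin{proof}[Proof of Theorem \ref{thm:ram}]
Let $m$ be the least integer such that $p^m\geq p^{j_0}N$ and $p^{m-1}>2h$.
Since $N<p^3n/\rho$, we have $m\leq\log_p(1/\rho(D))+c(n,p)$ for a suitable constant $c(n,p)$.
We prove that $G_{\Qp}^m$ acts trivially on the $\Fp$-vector space $W=\Lambda/p\Lambda$.

Put $F=\Qp(\zeta_{p^m})$ and $\varpi=\zeta_{p^m}-1$.
The ramification index $e_F=p^{m-1}(p-1)$ is at least $2h+1$.
Let $C=\mathbb{C}_p$.
The map $x\mapsto(x^{1/p^m})^{\sharp}$ induces a Galois equivariant isomorphism
\begin{equation}\label{eq:tilt}
\Ocal_{C^{\flat}}/T^{e_F}\cong\Ocal_C/p,\qquad T\mapsto\varpi.
\end{equation}
We write $\ord$ for the valuations on $C^{\flat}$ and $C$ with $\ord(T)=\ord(\varpi)=1$.

Let $y=(y_1,\dots,y_d)$ be an $\Fp[[T]]$-basis of $\Mfrak\subset W\otimes_{\Fp}C^{\flat}$, and write $\varphi(y)=y\Phi$.
Both $\Phi$ and $T^h\Phi^{-1}$ are integral by Proposition \ref{prop:height} (1).
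For a linear form $\ell$ on $W$, the row vector $x_\ell=\ell(y)\in(C^{\flat})^d$ satisfies $x_\ell^{(p)}=x_\ell\Phi$, where $(p)$ denotes the coordinatewise $p$-th power.
It follows that $0\leq\ord(x_\ell)\leq h$ when $\ell\neq0$.
By Proposition \ref{prop:height} (2), every $g\in G_F$ satisfies
$$x_{g\ell}=g(\ell(g^{-1}y))\equiv g(x_\ell)\bmod T^{h+1}.$$
Hence $g\ell=\ell$ as soon as $g(x_\ell)\equiv x_\ell\bmod T^{h+1}$.

Lift the image of $\Phi$ under \eqref{eq:tilt} to $\widetilde\Phi\in M_d(\Ocal_F)$.
Then $\varpi^h\widetilde\Phi^{-1}$ is integral, because $e_F>h$.
Put $f(Y)=Y^{(p)}-Y\widetilde\Phi$.
The zeros of $f$ in $C^d$ are integral and finite in number, and their coordinates generate a finite Galois extension $L/F$.
They are the fixed points of the map $Y\mapsto Y^{(p)}\widetilde\Phi^{-1}$.
If $Y,Y'$ are distinct integral vectors with $o=\ord(Y-Y')>h$, then their images under this map differ by a vector of order at least $\min\{po,e_F+o\}-h>o$.
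This has two consequences.
\begin{itemize}
\item[(a)] Distinct zeros $Y,Y'$ satisfy $\ord(Y-Y')\leq h$.
\item[(b)] If $F\subset F'\subset C$ is complete and $Y\in\Ocal_{F'}^d$ satisfies $\ord f(Y)\geq2h+1$, then $f$ has a zero in $\Ocal_{F'}^d$ congruent to $Y$ modulo $\varpi^{h+1}$.
\end{itemize}

Consider an $\Ocal_F$-algebra map $\Ocal_L\to\Ocal_{F'}/\varpi^{2h+1}$, where we may assume that $F'/F$ is finite.
By (b), it assigns to each zero of $f$ a zero defined over $F'$.
By (a), the difference of two distinct zeros has a coordinate dividing $\varpi^h$ in $\Ocal_L$.
So the assignment is injective, and $L\subset F'$.
By Fontaine's criterion, $G_F^{\nu}$ fixes $L$ for $\nu>2h+1$.

The Herbrand function of $F/\Qp$ gives $G_{\Qp}^m=G_F^{p^m-1}$, and $p^m-1>2h+1$.
So $G_{\Qp}^m$ fixes all zeros of $f$.
By (b), the image of $x_\ell$ under \eqref{eq:tilt} is congruent to a zero of $f$ modulo $\varpi^{h+1}$.
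Thus $g(x_\ell)\equiv x_\ell\bmod T^{h+1}$ for all $g\in G_{\Qp}^m$ and all $\ell$, which proves the theorem.
\end{proof}

\section{Analytic families}
In this section, we prove the main theorem.
The field $K$ is again arbitrary.
A \emph{family} over a rigid space $S$ is a morphism $S\to\Xfrak_{n,K}$, that is, a compatible system of $(\varphi,\Gamma_K)$-modules over the affinoid open subspaces of $S$.
No uniform radius of definition is assumed.

\begin{theorem}\label{thm:picard}
Let $\overline S$ be a quasi-compact rigid space over $\Qp$, let $Z\subset\overline S$ be Zariski closed, and let $D$ be a family over $S=\overline S\setminus Z$.
Then assertions (1) and (2) of Theorem \ref{thm:A} hold.
If $K=\Qp$, then moreover $\inf_{x\in S}\rho(D_x)>0$.
\end{theorem}
\begin{proof}
We first reduce to $K=\Qp$.
The induction of $D$ is $\mathbb{Z}[\Gamma]\otimes_{\mathbb{Z}[\Gamma_K]}D$, regarded as a module over the Robba ring of $\Qp$.
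This functor is exact.
It commutes with base change, with unramified twists, and with induction of Galois representations \cite{Liu08}.
The Sen module of $D$ is a direct summand of that of its induction, and a $G_K$-lattice is a direct summand of the restriction of its induction.
Finally, each $G_{\Qp}^{\nu}\cap G_K$ is an upper ramification group of $G_K$.
So we may assume $K=\Qp$.

Let us show that $\rho(D_x)$ is bounded below, by induction on $\dim\overline S$.
We may assume that $\overline S$ is the spectrum of an affinoid domain and that $Z\neq\overline S$.
By the induction hypothesis, we may enlarge $Z$ so that it contains the singular locus.
Affinoid algebras are excellent, so resolution of singularities \cite{Tem12,Tem18} reduces us to the case where $\overline S$ is smooth and quasi-compact and $Z$ is a strict normal crossings divisor.
By \cite[Theorem 1.18]{Kie67}, such a pair is locally of the form
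$$\overline S=\Sp R\langle z_1,\dots,z_k\rangle,\qquad Z=\{z_1\cdots z_k=0\}.$$
Finitely many such charts suffice, so we consider one of them.
For $u\in\mathbb{Q}_{\geq0}^k$, let $S_u\subset S$ be the affinoid defined by $v(z_i)=u_i$ for all $i$.
Every point $x\in S$ lies in some $S_u$.
By Lemma \ref{lem:formal}, and by Corollary \ref{cor:concave} (2) applied to one variable at a time,
$$\rho(D_x)\geq\rho(D|_{S_u})\geq\rho(D|_{S_0})>0.$$

Now (2) follows from Lemma \ref{lem:formal} and Theorem \ref{thm:ram}.
By Proposition \ref{prop:sen}, the Sen weights are bounded, and so are the coefficients of the Sen polynomial.
On a normal rigid space, a bounded analytic function extends across a nowhere dense Zariski closed subset \cite{Bar76}.
This proves (1).
\end{proof}

Let $A$ be a finitely generated algebra over an affinoid $\Qp$-algebra $R$, and let $(\Spec A)^{\an}$ be its analytification over $\Sp R$.
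Let $A^b$ be the integral closure of $R$ in $A$.
This is the ring of bounded elements of \cite[Section 2]{Mik24}.

\begin{corollary}\label{cor:liouville}
\begin{enumerate}
\item If $A$ is normal, then the Sen polynomial of any family over $(\Spec A)^{\an}$ has coefficients in $K\otimes_{\Qp}A^b$.
\item Let $S$ be a geometrically connected scheme of finite type over a finite extension $E/\Qp$, and let $D$ be a family over $S^{\an}$.
Then the Sen polynomial of $D_x$ is independent of $x\in S(\overline E)$.
\end{enumerate}
\end{corollary}
\begin{proof}
For (1), embed $\Spec A$ as a dense open subscheme of a normal projective $R$-scheme $\overline S$.
By Theorem \ref{thm:picard}, the Sen polynomial extends to $\overline S{}^{\an}$.
By GAGA, $\Ocal(\overline S{}^{\an})=\Ocal(\overline S)$, which is a subring of $A$ finite over $R$.
For (2), apply (1) with $R=E$ to affine open subschemes of the normalization of $S_{\mathrm{red}}$.
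The Sen polynomial is then constant on each irreducible component of $S_{\overline E}$, and hence on $S_{\overline E}$.
\end{proof}

\begin{remark}
The same argument gives a Schwarz lemma.
Let $D$ be any family over the open unit disc, with $K=\Qp$.
Corollary \ref{cor:concave} (1) gives $\rho(D_u)\geq u\rho(D_1)$ for $0<u\leq1$.
Thus the Sen weights at a point $x$ are $O(1/v(x))$ as $v(x)\to0$, and Theorem \ref{thm:ram} applies with $\nu=\log_p(1/v(x))+O(1)$.
The universal character over a component of $\Wcal$ shows that both orders of growth are optimal.
\end{remark}

Finally, we return to the categorical correspondence.
Assume that $p$ is odd, and work over a finite extension $E/\Qp$ containing the conjugates of $K$.
Let $\mathcal{B}$ be the rigid space of pairs $(P,\delta_0)$, where $P$ is a monic polynomial of degree $n$ over $K\otimes_{\Qp}-$, and $\delta_0\in\Wcal$ has weight equal to the sum of the roots of $P$.
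It is the product of $\Wcal$ with an affine space.
By \cite[Theorem 5.1.3]{LSW26} and \cite{Mik26b}, the Sen polynomial and the determinant give an isomorphism
$$\Ocal(\Xfrak_{n,K})\cong\Ocal(\mathcal{B}\times\Gm^{\an}).$$
The coordinate $z$ of $\Gm$ is the value of the determinant character at a uniformizer.
In the description of \cite{LSW26}, this ring is a completion of the Bernstein center of locally analytic representations of $GL_n(K)$, which is the subring $\Ocal(\mathcal{B})[z^{\pm1}]$.

\begin{corollary}\label{cor:center}
A function $f\in\Ocal(\Xfrak_{n,K})$ lies in $\Ocal(\mathcal{B})[z^{\pm1}]$ if and only if, for every smooth affine curve $S$ over $E$ and every morphism $S^{\an}\to\Xfrak_{n,K}$, the pullback of $f$ is a regular function on $S$.
\end{corollary}
\begin{proof}
Along such a morphism, $P$ is locally constant by Corollary \ref{cor:liouville}.
So is $\delta_0$, whose values are bounded.
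The function $z$ has no zeros, so it is meromorphic at the punctures of $S$, and hence regular.
This proves one implication.

Conversely, write $f=\sum_{i\in\mathbb{Z}}f_iz^i$ with $f_i\in\Ocal(\mathcal{B})$.
Every point of $\mathcal{B}$ comes from a direct sum of characters.
Twisting one of them by the universal unramified character gives a family over $\Gm$.
Hence only finitely many $f_i$ are nonzero at each point of $\mathcal{B}$.
The space $\mathcal{B}$ is smooth with finitely many components.
By Baire's theorem for its points over a large finite extension of $E$, only finitely many $f_i$ are nonzero.
\end{proof}

\section{Algebraic families}
In this section, we prove Theorem \ref{thm:E}.
Let $A$ be a finitely generated algebra over a finite extension $E/\Qp$.
We use the imperfect period rings $B_K^I$ of \cite[Section 3.2]{Mik24}, which are rings of functions on annuli and are finite over $B_{\Qp}^I$.
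An \emph{algebraic family} over $A$ is a $(\varphi,\Gamma_K)$-module over $B_{K,A}$ in the sense of loc.\ cit.
Thus it consists of finite projective $B_K^I\otimes_{\Qp}A$-modules $M^I$, for \emph{all} closed intervals $I$ in some $(0,r]$, with compatible actions of $\varphi$ and $\Gamma_K$.
We need only one consequence of the continuity of the action, proved in \cite[Section 1.2]{Mik24}: each $M^I$ is the union of its $\Gamma_K$-stable finitely generated $B_K^I\otimes_{\Qp}E$-submodules.

\begin{theorem}\label{thm:alg}
Assume that $\Spec A$ is geometrically connected.
Let $M$ be an algebraic family over $A$, and let $x,y$ be $\overline E$-points of $\Spec A$.
After a finite extension of $E$, the Jordan-H\"older factors of $M_x$ and $M_y$ can be numbered as $D_1,\dots,D_l$ and $D_1',\dots,D_l'$ so that $D_i'[1/t]$ is isomorphic to an unramified twist of $D_i[1/t]$ for each $i$.
\end{theorem}

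The first step of the proof parallels the constancy of semisimplifications in algebraic families of local systems \cite{AGKRRV20}.

\begin{proof}
We enlarge $E$ whenever necessary.
Let $\Ccal^I$ be the abelian category of finitely generated $(B_K^I\otimes E)[1/t]$-modules with a semilinear $\Gamma_K$-action.
All $\Gamma_K$-orbits outside $t=0$ are infinite, so the objects of $\Ccal^I$ are torsion free, and hence projective.
We consider only intervals $I=[r',r]$ containing a fixed one $I_0$.
Choose an $E$-point outside $t=0$ on each component of $\Sp(B_K^{I_0}\otimes E)$, and let $\omega$ be the direct sum of the fibers at these points.
It is an exact faithful functor on $\Ccal^I$.

For $L\in\Ccal^I$, let $\langle L\rangle$ be the category of subquotients of finite powers of $L$.
Let $H(L)\subset\End_E(\omega L)$ be the subalgebra preserving $\omega L'$ for all subobjects $L'$ of such powers.
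Then $\omega$ identifies $\langle L\rangle$ with the category of finite-dimensional $H(L)$-modules \cite[Section 2]{DM82}.

\emph{Step 1: a closed interval.}
Choose $L\in\Ccal^I$ inside $M^I[1/t]$ such that $A\cdot L=M^I[1/t]$.
Then $M^I[1/t]$ is a union of objects of $\langle L\rangle$.
Hence $H(L)$ acts $A$-linearly on the finite projective $A$-module $\omega(M^I[1/t])$.
The image of each idempotent of $H(L)$ is projective over $A$, so it has constant rank.
The dimensions of these images determine the composition factors of an $H(L)$-module.
Therefore $M_x^I[1/t]$ and $M_y^I[1/t]$ have the same composition factors in $\Ccal^I$.

\emph{Step 2: passage to the limit.}
Put $L^I=(M_x\oplus M_y)^I[1/t]$.
The algebras $H(L^I)$ increase with $I$ inside a fixed matrix algebra, so they stabilize.
For large $I\subset I'$, the restriction $\langle L^{I'}\rangle\to\langle L^I\rangle$ is therefore an equivalence.
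Consequently, $M_x[1/t]$ and $M_y[1/t]$ have the same composition factors in $\varprojlim_{I\subset(0,r]}\Ccal^I$.
The same then holds in
$$\Ccal=\varinjlim_{r\to0}\varprojlim_{I\subset(0,r]}\Ccal^I.$$
In $\Ccal$, lengths and dimensions of Hom spaces are bounded in terms of ranks.
After enlarging $E$, we may assume that these composition factors remain simple over all finite extensions of $E$.
Their endomorphism rings are then equal to $E$.

\emph{Step 3: the Frobenius.}
Let $D$ be a Jordan-H\"older factor of $M_x$ or $M_y$, which we may assume to be absolutely irreducible.
The functor $\varphi^*$ on $\Ccal$ is exact and faithful and fixes $D[1/t]$, so it permutes the composition factors of $D[1/t]$.
Let $V\subset D[1/t]$ be a simple subobject, and let $a\geq1$ be minimal with $(\varphi^a)^*V\cong V$.
A choice of such an isomorphism makes $\varphi^a$ act invertibly on $\Hom_{\Ccal}(V,D[1/t])$.
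Using an eigenvector, we may assume that $V\subset D[1/t]$ is stable under $\varphi^a$.

The sum of the $(\varphi^i)^*V$ for $0\leq i<a$ is direct and $\varphi$-stable.
Its intersection with $D$ is a nonzero saturated $(\varphi,\Gamma_K)$-submodule.
Hence
$$D[1/t]=\bigoplus_{0\leq i<a}(\varphi^i)^*V.$$
The Frobenius of $D[1/t]$ is determined by an isomorphism $(\varphi^a)^*V\cong V$.
This is unique up to a scalar, and the scalar can be adjusted by an unramified twist.
Note also that a morphism in $\Ccal$ which commutes with $\varphi$ has poles of bounded order along $t=0$.

Thus the composition factors of $D[1/t]$ form a single $\varphi^*$-orbit with multiplicity one, and this orbit determines $D[1/t]$ up to an unramified twist.
The theorem now follows from Step 2.
\end{proof}

\appendix
\section{An entire curve of Galois representations}
In this appendix, we show that Theorem \ref{thm:alg} does not extend to analytic families.
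Let $K=E$ be the unramified quadratic extension of $\Qp$.
A $(\varphi,\Gamma_K)$-module over an $E$-algebra is then the same as a $(\varphi^2,\Gamma)$-module of the same rank over the annuli with coordinate $T$.

\begin{construction}\label{con:curve}
Choose $s$ with $r_2<s<r_1$.
For $j\geq1$, put $I_j=[s/p^{2j},s/p^{2j-2}]$.
This interval contains $r_{2j}$ and $r_{2j+1}$ in its interior.
On each of its two boundary circles, the function $u_j=q_{2j+1}/q_{2j}^p$ is a power of $p$ times a function at distance less than $1$ from $1$.
So $\ell_j=\log u_j$ is defined on these circles, with the convention $\log p=0$.
For $g\in\Gamma$, we have $g(u_j)/u_j\in1+T\Zp[[T]]$.
Hence $c_j(g)=\log(g(u_j)/u_j)$ is a continuous cocycle with values in $B_E^{I_j}$, and it equals $(g-1)\ell_j$ on the boundary circles.
We put
$$N_1=\begin{pmatrix}0&1\\0&0\end{pmatrix},\qquad\tau=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad N_{j+1}=\tau N_j\tau.$$

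Let $M^{I_j}$ be the free $B_E^{I_j}[z]$-module of rank $2$ with basis $e^{(j)}$ and action
$$g(e^{(j)})=e^{(j)}(1+zc_j(g)N_j).$$
On each boundary circle, the basis $e=e^{(j)}(1-z\ell_jN_j)$ is $\Gamma$-invariant.
We glue $M^{I_j}$ to $M^{I_{j+1}}$ along their common circle by identifying these invariant bases.
We define $\varphi^2(e^{(j)})=e^{(j+1)}\tau$.
Since $\varphi^2(u_j)=u_{j+1}$, this map commutes with $\Gamma$.
It sends $e$ to $e\tau$ on every boundary circle, so it respects the gluing.
After base change to discs in the variable $z$, we obtain a family $M$ of $(\varphi,\Gamma_K)$-modules over $\mathbb{A}_E^{1,\an}$.
\end{construction}

\begin{proposition}\label{prop:curve}
All fibers of $M$ are \'etale.
The fiber $M_0$ is a sum of two unramified characters, and $M_z$ is absolutely irreducible for $z\neq0$.
\end{proposition}
\begin{proof}
For $z=0$, the bases $e^{(j)}$ glue to a $\Gamma$-invariant basis on which $\varphi^2$ acts by $\tau$.

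Let $z\neq0$.
A $\Gamma$-stable line in the generic fiber of $M_z^{I_j}$ other than $\ker N_j$ gives a meromorphic function $f$ with $(g-1)f=-zc_j(g)$ for all $g$.
Differentiating at $g=1$ gives $df=-z\,du_j/u_j$.
This is impossible, since $du_j/u_j$ has residue $1$ at the zeros of $q_{2j+1}$.
So $\ker N_j$ is the only stable line over $I_j$.
On the circle $I_j\cap I_{j+1}$, the lines $\ker N_j$ and $\ker N_{j+1}$ are spanned by different members of the basis $e$.
Therefore $M_z$ is absolutely irreducible.

The determinant of $M_z$ has a basis on which $\varphi^2=-1$, so $M_z$ has degree $0$.
By the slope filtration theorem \cite{Ked04}, an irreducible module of degree $0$ is \'etale.
\end{proof}

\begin{corollary}\label{cor:descent}
For $A=E[z]$, there is a solid quasi-coherent complex on the space $Y_{\overline K,A}$ of \cite[Section 3.1]{Mik24} which is finite free over each member of a covering by closed intervals, but is not finite projective over some closed interval.
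\end{corollary}
\begin{proof}
The modules and gluing maps of Construction \ref{con:curve} are defined over $E[z]$.
Pull them back to the perfect period rings, glue, and extend by Frobenius.
The result is a $(\varphi,G_K)$-equivariant complex on $Y_{\overline K,A}$ which is finite free over each member of a covering by closed intervals.

If it were finite projective over every closed interval, it would be a $(\varphi,G_K)$-module in the sense of \cite{Mik24}.
By the equivalences of \cite[Section 3]{Mik24}, it would then be the scalar extension of an algebraic family over $A$ with fibers $M_z$.
This contradicts Theorem \ref{thm:alg} and Proposition \ref{prop:curve}.
\end{proof}

\end{document}
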